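\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\newcommand\op[1]{\textup{\textsf{#1}}}
\newcommand\mv[1]{\mathtt{#1}}
\newcommand\bd[1]{\mathbf{#1}}
\newcommand\Ty{\op{Ty}}
\newcommand\Tm{\op{Tm}}
\newcommand\El{\op{El}}
\newcommand\Un{\op{U}}
\newcommand\Prf{\op{Prf}}
\newcommand\TT{\mathbb{T}}
\newcommand\HOL{\mathrm{HOL}}
\newcommand\SN{\mathrm{SN}}
\newcommand\lev{\mathrm{lev}}
\newcommand\dep{\mathrm{dp}}
\newcommand\ok{~\textsf{ok}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\size[1]{\lVert #1\rVert}
\newcommand\mk[1]{\,\langle #1\rangle}
\newcommand\name[1]{\lceil #1\rceil}
\newcommand\red{\longrightarrow}

\begin{document}

\title{Generic normalization for dependent type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type-checking is known to be decidable for a general class of dependent type theories, on the assumption that the theory is strongly normalizing. This assumption has had to be proved separately for each theory. We prove a normalization theorem for this general setting. The typing rules and the rewrite rules of a theory are read together as one recursive program, and we show that the theory is strongly normalizing whenever this program passes a size-change test. The evidence is a finite certificate that can be checked mechanically. No type former and no scheme of inductive definitions is built in. The theorem applies to Tarski and Coquand universes with internal levels, to exceptions, to observational equality, to mutual inductive-inductive-recursive definitions and to Mahlo universes. We then show that every certified theory remains strongly normalizing when impredicative higher-order logic is placed on top of it.
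\end{abstract}

\maketitle

\section{Introduction}

A type-checker for a dependent type theory compares types by computing with them. A proof that type-checking is decidable therefore normally contains a normalization theorem, and this is the part that must be redone when the theory changes. The other parts can be done once and for all. Felicissimo~\cite{fel} defines a general class of theories, given by typing rules for constructors and destructors and by rewrite rules. He shows that one bidirectional algorithm decides type-checking in every theory of the class that is valid and strongly normalizing. His implementation has a test for validity, while normalization is left to the author of each theory.

To see why a test for normalization is harder to come by, consider dependent functions together with a universe $\Un$, its decoding function $\El$, and a code for function types:
\begin{mathpar}
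\inferrule{\mv a:\Tm(\Un)\\ x:\Tm(\El(\mv a))\vdash \mv b:\Tm(\Un)}{\pi(\mv a,x.\mv b\{x\}):\Tm(\Un)}
\and
\El(\pi(\mv a,x.\mv b\{x\}))\longmapsto \Pi(\El(\mv a),x.\El(\mv b\{x\}))
\end{mathpar}
This theory is strongly normalizing. Now add a code $\op u:\Tm(\Un)$ and the rule $\El(\op u)\longmapsto\Un$. The new constructor has no arguments and the new rule is not recursive, yet by Girard's paradox~\cite{girard} some well-typed terms no longer normalize.

\paragraph*{Typing rules as recursive calls}
There is a loop in this example, but only half of it lies in the rewrite rules. To know the elements of $\Un$ we must know what the variable bound by $\pi$ ranges over, so $\Un$ calls $\El$. To understand $\El(\op u)$ we must understand $\Un$, so $\El$ calls $\Un$. Some loops of this kind are harmless. In a hierarchy $\Un(l)$ with $\op u(l):\Tm(\Un(\op S(l)))$ the same loop is present, but the level decreases at each turn. Moreover, $\Un$ may call itself freely through the first premise of $\pi$, since this is how inductive types are formed. This suggests putting all calls in one graph, and asking that something decreases along every loop that is not purely inductive.

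\paragraph*{Our contribution}
We show that this condition implies strong normalization. We define a \emph{certificate} for a theory, a finite object whose correctness is decidable, and we prove that every certified theory is strongly normalizing (Theorem~\ref{thm:sn}). For valid certified theories, type-checking is thus decidable with no further assumption (Corollary~\ref{cor:dec}).

The proof rests on a reducibility model that is defined for \emph{every} theory, including paradoxical ones, directly from its constructor rules. Each sort receives a set of terms, but only some sorts become \emph{settled}, meaning that their definition does not get caught in a circle. The certificate is used afterwards: a failure of the model would produce an infinite path in the call graph along which an ordinal decreases infinitely often. Since the model exists before anything is proved about it, types and functions that are defined simultaneously need no special treatment.

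Certificates are a predicative notion. Our second theorem is that impredicative higher-order logic, with quantifiers over any sorts of a certified theory, can be added without losing strong normalization (Theorem~\ref{thm:hol}). Propositions may be stored in data and computed by recursion or large elimination. Proofs may not occur inside data, so this theorem does not cover the Calculus of Inductive Constructions.

The two theorems apply to the examples displayed in~\cite[Section~5]{fel}, once the type-in-type code $\op u$ above is removed. They also apply to arbitrary towers of mutual inductive-inductive-recursive definitions over a hierarchy of Mahlo universes, with higher-order logic on top (Corollary~\ref{cor:mahlo}). We know of no earlier normalization proof for this theory.

\paragraph*{Plan of the paper}
Section~\ref{sec:theories} recalls the framework and Section~\ref{sec:cert} defines certificates. We build the model in Section~\ref{sec:model} and prove normalization in Section~\ref{sec:sn}. Section~\ref{sec:hol} adds impredicative logic, and Section~\ref{sec:examples} gives applications. Related work is discussed in Section~\ref{sec:related}, and open questions in Section~\ref{sec:conclusion}.

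\section{Type theories}\label{sec:theories}

We recall what we need from~\cite{fel}, with a uniform notation for constructors and destructors.

\subsection{Syntax and rules}

Terms are given by the grammar
\[
t,u,T,V ::= x \mid \mv x\{\vec t\} \mid o(\vec x_1.t_1,\dots,\vec x_n.t_n),
\]
where $\mv x$ is a metavariable and the operation $o$ is a constructor $c$ or a destructor $d$. Some constructors are \emph{sort symbols}, such as $\Ty$ and $\Tm$. Bold letters $\bd t,\bd u$ denote lists of arguments with their binders, and these also serve as substitutions for metavariables. A term is \emph{ground} if it has no metavariables; it may have free variables. A term is \emph{canonical} if it is headed by a constructor. Substitution avoids capture.

A \emph{telescope} $\Xi$ is a list of declarations $\mv x\{\Delta\}:V$, where $\Delta$ is a context. Each operation $o$ other than a sort symbol has a typing rule, made of a telescope $\Xi_o$ and a sort $T_o$. The telescope lists first the \emph{erased} arguments $\bd p$, which do not appear in terms, and then the \emph{explicit} arguments $\bd u$. The first explicit argument of a destructor binds no variables and is called \emph{principal}.

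A \emph{pattern} is built from constructors and pairwise distinct metavariables, each applied to all the bound variables in scope. The sort $T_c$ of a constructor comes from a pattern containing all its erased metavariables, by substituting terms for the remaining ones (the indices). A rewrite rule has the form $d(\bd q)\longmapsto r$ with $\bd q$ a pattern, and no two left-hand sides have a common instance. We write $\red$ for reduction, $\equiv$ for conversion, and $\SN$ for the set of strongly normalizing ground terms.

Typing of ground terms is generated by the rules
\begin{mathpar}
\inferrule{x:T\in\Gamma}{\Gamma\vdash x:T}\and
\inferrule{\Gamma\vdash\bd p,\bd u:\Xi_o}{\Gamma\vdash o(\bd u):T_o[\bd p,\bd u]}\and
\inferrule{\Gamma\vdash t:T\\T\equiv T'}{\Gamma\vdash t:T'}
\end{mathpar}
where $\Gamma\vdash\bd t:\Xi$ stands for the premises $\Gamma.\Delta[\bd t]\vdash t_{\mv x}:V[\bd t]$, one for each $\mv x\{\Delta\}:V$ in $\Xi$. The full rules have further premises saying that contexts and sorts are well formed. The normalization proof of Section~\ref{sec:sn} does not use them.

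A theory $\TT$ is a finite list of rules. We always assume that it is \emph{well-typed} in the sense of~\cite{fel}, which means that its typing rules are well formed. Then every sort in a rule is headed by a sort symbol, and the sort of every typed term is well formed. The theory is \emph{valid} if in addition its rewrite rules preserve typing. It is \emph{strongly normalizing} if $\Gamma\vdash t:T$ implies $t\in\SN$.

\subsection{Known results}

\begin{proposition}[{\cite[Section~2]{fel}}]\label{prop:basic}
Reduction is confluent, and $\red^*$ and $\equiv$ are stable under substitution. Consequently:
\begin{enumerate}
\item if $t\equiv c(\bd u)$ then $t\red^*c(\bd u')$ for some $\bd u'\equiv\bd u$;
\item if $c(\bd u)\equiv c'(\bd u')$ then $c=c'$ and $\bd u\equiv\bd u'$;
\item if $T_c[\bd p,\bd u]\equiv T_c[\bd p',\bd u']$ then $\bd p\equiv\bd p'$.
\end{enumerate}
\end{proposition}

We use this proposition freely. The bidirectional system of~\cite{fel} has judgments $\Gamma\vdash t\Rightarrow T$ and $\Gamma\vdash t\Leftarrow T$ on terms with ascriptions. For valid theories it is sound for the typing above, and complete up to the insertion of ascriptions.

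\begin{theorem}[{\cite[Section~4]{fel}}]\label{thm:fel}
Let $\TT$ be valid and strongly normalizing. For well-formed $\Gamma$ and $T$, it is decidable whether a checkable term $t$ satisfies $\Gamma\vdash t\Leftarrow T$, and whether an inferable term $t$ satisfies $\Gamma\vdash t\Rightarrow T'$ for some $T'$.
\end{theorem}

\section{Certificates}\label{sec:cert}

A certificate has three parts: a layout, which classifies the symbols, a finite set of schemas, which describe families of sorts, and derivations for a finite list of obligations. We define these in turn and then state the size-change condition.

\subsection{Layouts}

\begin{definition}
A \emph{layout} of $\TT$ consists of:
\begin{enumerate}
\item a set of \emph{opaque} constructors containing the sort symbols, the other constructors being \emph{transparent};
\item a set of destructors, called \emph{projections};
\item for each sort symbol $s$, a natural number $n_s$ and optionally one non-binding argument of $s$, its \emph{level argument};
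\item a set of disjoint pairs $(\Ty,\Tm)$ of sort symbols, called \emph{universes}. The arguments of $\Tm$ must be those of $\Ty$ followed by one non-binding argument. The two symbols must have the same level argument, if any, and $n_{\Ty}=n_{\Tm}+1$.
\end{enumerate}
\end{definition}

The premises of an opaque constructor will be unrestricted, but rewrite rules will not be allowed to extract its arguments. A projection is a destructor whose result is no larger than its principal argument. From now on $(\Ty,\Tm)$ denotes any universe of the layout.

A \emph{constructor context} $C$ of depth $j$ is a term with a hole that is reached from the root through $j$ constructors, always in non-binding arguments. If the ground term $t$ has a normal form, let $\dep(t)$ be the largest depth of a $C$ such that this normal form is some $C[u]$. Otherwise let $\dep(t)=0$. By Proposition~\ref{prop:basic},
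\begin{equation}\label{eq:depth}
t'\in\SN \text{ and } t'\equiv C[t] \text{ with $C$ of depth $j$}\quad\text{imply}\quad \dep(t')\ge j+\dep(t).
\end{equation}
If $T\equiv s(\bd t)$ for a sort symbol $s$, the \emph{level} $\lev(T)$ is $n_s+\dep(t)$ when $t$ is the level argument, and $n_s$ when there is none. All other ground terms have level $0$.

A ground term $T$ is \emph{flexible} if $T\equiv\Tm(\bd l,A)$ with $A$ not convertible to a canonical term, and \emph{rigid} otherwise. Levels and rigidity are invariant under conversion. A term is \emph{manifestly rigid} if it is headed by a sort symbol and, when this symbol is a $\Tm$, its last argument is canonical. Its ground instances are then rigid.

\subsection{Reasoning under hypotheses}

A \emph{schema} $S$ consists of a list of metavariables, a term $T_S$ over them, and a list $\Xi_S$ of declarations for some of them. The undeclared metavariables are \emph{free}, and $\Gamma\vdash\bd t:\Xi_S$ puts no condition on them. A \emph{node} is a schema, or an operation other than a sort symbol. The \emph{positions} of a node $N$ are the metavariables declared in $\Xi_N$ with an empty context, whether erased or explicit.

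Fix a node. A \emph{mark} $m$ is empty, or is ${\le}i$ or ${<}i$ for a position $i$. It compares the size of a term with that of the argument at $i$. A \emph{situation} $H$ is a finite set of metavariables, of \emph{facts} $\Delta\vdash t:T\mk m$, and of equations between terms without free variables. The situation $H_N$ of a node $N$ has a fact $\Delta\vdash\mv x\{\vec x\}:V$ for each declaration $\mv x\{\Delta\}:V$ in $\Xi_N$, where $\vec x$ are the variables of $\Delta$. This fact is marked ${\le}\mv x$ if $\mv x$ is a position.

Let $\equiv_H$ be the least congruence that contains $\red$ and the equations of $H$, is stable under substitution for variables, and makes constructors injective. We call $H$ \emph{absurd} if $\equiv_H$ relates two terms headed by different constructors.

For a constructor $c$ and arguments $\bd p,\bd u$ for $\Xi_c$, we write $\Delta_k$ and $V_k$ for the context and sort of the $k$-th explicit premise, instantiated by $\bd p,\bd u$. We write $u_k$ for the body of the $k$-th argument.

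\begin{definition}[Inversion step]
Let ${}\vdash t:T\mk m$ be a fact of $H$ with an empty context, such that $T$ is related by $\equiv_H$ to a manifestly rigid term. Let $c$ be transparent. Suppose that either $t=c(\bd u)$, or $t\equiv_Hc(\dots)$ and $\bd u$ is a list of fresh metavariables. An \emph{inversion step} adds to $H$ fresh metavariables $\bd p$, the equations $t\equiv c(\bd u)$ and $T\equiv T_c[\bd p,\bd u]$, and the facts $\Delta_k\vdash u_k:V_k$. These facts are marked ${<}i$ if $m$ is ${\le}i$ or ${<}i$, and are unmarked otherwise.
\end{definition}

\begin{figure}
\begin{mathpar}
\inferrule[Var]{x:T\in\Gamma}{\Gamma\vdash_Hx:T}
\and
\inferrule[Fact]{(\Delta\vdash t:T\mk m)\in H\\\Gamma\vdash_H\vec s:\Delta}{\Gamma\vdash_Ht[\vec s]:T[\vec s]\mk m}
\and
\inferrule[Conv]{\Gamma\vdash_Ht:T\mk m\\T\equiv_HT'}{\Gamma\vdash_Ht:T'\mk m}
\and
\inferrule[Same]{\Gamma\vdash_Ht:T\\\Gamma\vdash_Ht':T\mk m\\t\equiv_Ht'}{\Gamma\vdash_Ht:T\mk m}
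\and
\inferrule[Call]{\Gamma\vdash_H\bd p,\bd u:\Xi_o}{\Gamma\vdash_Ho(\bd u):T_o[\bd p,\bd u]\mk m}
\and
\inferrule[Decode]{\Gamma\vdash_HA:\Ty(\bd l)\\T\equiv_H\Tm(\bd l,A)}{\Gamma\vdash_HT\ok}
\and
\inferrule[Schema]{\Gamma\vdash_H\bd t:\Xi_S\\T\equiv_HT_S[\bd t]}{\Gamma\vdash_HT\ok}
\and
\inferrule[Level1]{T\equiv_Hs(\bd t)\\T'\equiv_Hs'(\bd t')\\\\ n_s+e\le n_{s'}}{\Gamma\vdash_HT\preceq_eT'}
\and
\inferrule[Level2]{T\equiv_Hs(\bd t)\\T'\equiv_Hs'(\bd t')\\\Gamma\vdash_Ht':V\\\\t'\equiv_HC[t]\\n_s+e\le n_{s'}+j}{\Gamma\vdash_HT\preceq_eT'}
\end{mathpar}
\caption{Judgments in a situation $H$. In \textsc{Call}, $m$ is the mark of the principal argument if $o$ is a projection, and is empty otherwise. In \textsc{Level1}, $s$ has no level argument. In \textsc{Level2}, $t$ and $t'$ are the level arguments and $C$ is a constructor context of depth $j$. In both, $e\in\{0,1\}$.}
\label{fig:rules}
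\end{figure}

Figure~\ref{fig:rules} defines three judgments. The judgment $t:T\mk m$ will mean that $t$ is reducible, $T\ok$ that $T$ is settled, and $T\preceq_eT'$ that $\lev(T)+e\le\lev(T')$. The premise $\vec s:\Delta$ abbreviates one judgment for each variable of $\Delta$, and a premise shown without a mark may carry any mark.

An ordinary typing derivation becomes a derivation of this system when its premises about contexts and sorts are deleted. In particular, an operation is not called merely because it occurs in a sort. Typing $\El(\mv a)$ from $\mv a:\Tm(\Un)$ calls $\El$ and does not call $\Un$.

\subsection{Obligations and the call graph}

An obligation consists of a situation and some goals. To \emph{discharge} it, one performs finitely many inversion steps, and then either shows that the situation is absurd or derives the goals. There are three kinds.

\begin{description}
\item[(O1)] For each constructor node $c$, the situation is $H_c$ and the goal is $T_c\ok$. If $T_c=\Ty(\bd l)$ there is a second goal $\Tm(\bd l,c(\bd u))\ok$, where $\bd u$ lists the explicit metavariables of $c$.

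\item[(O2)] For each destructor $d$ and each rule $d(\bd q)\longmapsto r$, the situation is $H_d$ with the explicit metavariables replaced by $\bd q$. The erased metavariables $\bd p$ are kept. The goal is $r:T_d[\bd p,\bd q]$. If $d$ is a projection, the goal must be marked ${\le}i$ or ${<}i$, where $i$ is the principal argument.

\item[(O3)] For each schema $S$, each transparent $c$ and each explicit premise $k$ of $c$, the situation extends $H_S$ with fresh metavariables $\bd p,\bd u$, the equation $T_S\equiv T_c[\bd p,\bd u]$, and the unmarked facts $\Delta_h\vdash u_h:V_h$ for $h<k$. Write $\Delta_k=x_1:D_1,\dots,x_n:D_n$ and $D_{n+1}=V_k$. For each $j\le n+1$ the goal, in the context $x_1:D_1,\dots,x_{j-1}:D_{j-1}$, is
\[
\text{either}\quad D_j\preceq_1T_S,\qquad\text{or both}\quad D_j\preceq_0T_S\ \text{ and }\ D_j\ok.
\]
\end{description}

These obligations belong to the nodes $c$, $d$ and $S$ respectively. Each use of \textsc{Call} or \textsc{Schema} in an obligation of $N$ gives an \emph{edge} from $N$ to the node that is called. The edge is \emph{positive} if it is the last rule in the derivation of the goal $D_{n+1}\ok$ of (O3). Thus positive edges go from schemas to schemas.

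Each edge carries a \emph{graph}. It has an arc $i\ge j$ or $i>j$ when the argument at position $j$ of the call is derived with the mark ${\le}i$ or ${<}i$, respectively. Graphs compose as relations, and a composite arc is strict if it can be obtained using a strict arc. This gives every path a graph.

\begin{definition}[Certificate]\label{def:cert}
A \emph{certificate} for $\TT$ is a layout, a finite set of schemas, and a discharge of every obligation, such that the following holds: if a cycle contains a non-positive edge and its graph $G$ satisfies $G;G=G$, then $G$ has an arc $i>i$. Here cycles may repeat nodes and edges.
\end{definition}

We count the derivations of $\equiv_H$ as part of the certificate. Checking a certificate is then decidable. Indeed, there are finitely many triples made of a pair of nodes, a graph, and a bit recording the presence of a non-positive edge, and those realized by paths are computed by closing the edges under composition. Apart from that bit, this is the size-change test of Lee, Jones and Ben-Amram~\cite{sct}.

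\begin{example}\label{ex:running}
Consider the first theory of the introduction. Besides $\Un$, $\pi$ and $\El$, it has $\Pi$, $\lambda$, $@$ and the rule $@(\lambda(x.\mv t\{x\}),\mv u)\longmapsto\mv t\{\mv u\}$. We take the universe $(\Ty,\Tm)$ with $n_{\Tm}=1$, let only the sort symbols be opaque, and let $@$ be a projection. There are three schemas: $\Ty$, then $\Tm(\Pi(\mv A,x.\mv B\{x\}))$ with $\mv A$ and $\mv B$ declared as in the rule for $\Pi$, and $\Tm(\Un)$. Obligations (O1) are discharged by calling them.

In (O3), a constructor whose sort clashes with the schema gives an absurd situation. The schema $\Ty$ calls itself positively for the two premises of $\Pi$, whose bound variable has a sort of lower level. The schema for $\Pi$ handles the premise of $\lambda$ by two uses of \textsc{Decode} and makes no calls. The schema $\Tm(\Un)$ calls itself positively for the premises of $\pi$, and calls $\El$ for the bound variable.

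In (O2), inverting $\lambda(x.\mv t\{x\})$ shows that $\mv t\{\mv u\}$ is smaller than the principal argument. Inverting $\pi(\mv a,x.\mv b\{x\})$ shows that the rule for $\El$ calls $\Pi$, and calls $\El$ on smaller arguments. The only cycles with a non-positive edge consist of loops at $\El$, and they decrease.

If we add $\op u$ and $\El(\op u)\longmapsto\Un$, then $\El$ calls $\Un$, which calls the schema $\Tm(\Un)$, which calls $\El$. This cycle has an empty graph, and the test fails.
\end{example}

\section{A reducibility model for every theory}\label{sec:model}

In this section we fix a layout, but we do not assume a certificate. All terms are ground. We define for each $T$ a set of terms $\sem T$ and say whether $T$ is \emph{settled}, both invariantly under conversion of $T$. We then prove the properties of the model that correspond to Figure~\ref{fig:rules}.

\subsection{Construction}

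We proceed by induction on the level. Fix $\ell$, and suppose that both notions are defined below level $\ell$. A \emph{partial interpretation} $\tau$ is a partial map from terms to sets of terms that agrees with $\sem-$ below level $\ell$ and is undefined above it. A \emph{family} $X$ is a total map from terms to sets of terms that agrees with $\sem-$ below level $\ell$ and is empty above it. Both must be invariant under conversion.

For $\Delta=x_1:D_1,\dots,x_n:D_n$, let $\tau(\Delta)$ be the set of lists $\vec s$ such that each $\tau(D_j[s_1,\dots,s_{j-1}])$ is defined and contains $s_j$. We call $\Delta$ \emph{$\tau$-known} if $\tau(D_j[\vec s])$ is defined for each $j$ and each $\vec s\in\tau(x_1:D_1,\dots,x_{j-1}:D_{j-1})$. If $\Delta$ is $\tau$-known and $\tau\subseteq\tau'$, then by induction on $n$ it is $\tau'$-known and $\tau'(\Delta)=\tau(\Delta)$.

An \emph{introduction} of $T$ is a triple $(c,\bd p,\bd u)$ such that $T$ is rigid, $c$ is transparent and $T\equiv T_c[\bd p,\bd u]$. Its $k$-th argument \emph{fits} $(\tau,X)$ if $\Delta_k$ is $\tau$-known and $u_k[\vec s]\in X(V_k[\vec s])$ for all $\vec s\in\tau(\Delta_k)$.

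\begin{definition}\label{def:R}
Let $R_\tau$ be the least family with the following closure property. If $T$ has level $\ell$, then $R_\tau(T)$ contains every $t\in\SN$ such that, whenever $t\red^*c(\bd u)$:
\begin{description}
\item[(R1)] if $T\equiv\Ty(\bd l)$, then $\Tm(\bd l,c(\bd u))$ is settled;
\item[(R2)] if $T$ is rigid and $c$ is transparent, then $T$ has an introduction $(c,\bd p,\bd u)$ all of whose arguments fit $(\tau,R_\tau)$.
\end{description}
\end{definition}

Condition (R1) refers to level $\ell-1$, and fitting is monotone in the family. So $R_\tau$ exists, and $R_\tau(T)$ consists exactly of the terms described.

We next say when $R_\tau(T)$ can no longer change as $\tau$ grows. For $T$ of level $\ell$, a \emph{$\tau$-prefix} of $T$ is an introduction of $T$ together with an index $k$ of one of its arguments, such that the arguments before $k$ fit $(\tau,R_\tau)$. The prefix \emph{blocks} $T$ if $\Delta_k$ is not $\tau$-known, or if some $V_k[\vec s]$ with $\vec s\in\tau(\Delta_k)$ has level above $\ell$. Those $V_k[\vec s]$ that have level exactly $\ell$ are \emph{successors} of $T$. We call $T$ \emph{$\tau$-ready} if no blocked term can be reached from $T$ in zero or more successor steps.

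\begin{lemma}[Stability]\label{lem:stable}
Let $\tau\subseteq\tau'$ and let $T$ be $\tau$-ready. Then $R_{\tau'}(T)=R_\tau(T)$, the $\tau'$-prefixes of $T$ are its $\tau$-prefixes, and $T$ is $\tau'$-ready.
\end{lemma}
\begin{proof}
An argument that fits $(\tau,X)$ also fits $(\tau',X)$, so $R_\tau\subseteq R_{\tau'}$. For the converse, let $X$ be the family that agrees with $R_\tau$ on $\tau$-ready terms, and sends the other terms of level $\ell$ to the set of all terms.

We claim that, in an introduction of a $\tau$-ready term, if the first $k$ arguments fit $(\tau',X)$ then they fit $(\tau,R_\tau)$. By induction on $k$, the introduction and $k$ form a $\tau$-prefix, and this prefix does not block. So $\Delta_k$ is $\tau$-known and $\tau'(\Delta_k)=\tau(\Delta_k)$. Each $V_k[\vec s]$ either has lower level, or is a successor and hence $\tau$-ready. In both cases $X$ agrees with $R_\tau$ on it, which proves the claim.

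By the claim, $X$ has the closure property that defines $R_{\tau'}$. Hence $R_{\tau'}\subseteq X$, which gives the first statement. The second follows from $R_\tau\subseteq R_{\tau'}\subseteq X$ and the claim. A $\tau$-ready term is therefore not blocked for $\tau'$ and has the same successors for $\tau'$, which gives the third.
\end{proof}

Let $\Phi(\tau)$ be the partial interpretation given at level $\ell$ by the restriction of $R_\tau$ to the $\tau$-ready terms. By Lemma~\ref{lem:stable}, $\Phi$ is monotone. Let $\tau_0$ be undefined at level $\ell$, let $\tau_{\alpha+1}=\Phi(\tau_\alpha)$, and take unions at limit ordinals. This sequence is increasing, so it reaches a fixed point $\tau_\infty$.

\begin{definition}
For $T$ of level $\ell$, we set $\sem T=R_{\tau_\infty}(T)$, and we call $T$ \emph{settled} if it is $\tau_\infty$-ready.
\end{definition}

From now on, fitting, prefixes, blocking and successors refer to $\tau_\infty$. Let $\sem\Delta$ be the set of $\vec s$ with $s_j\in\sem{D_j[s_1,\dots,s_{j-1}]}$ for all $j$. The map $\tau_\infty$ is the restriction of $\sem-$ to the terms that have level below $\ell$, or have level $\ell$ and are settled. Hence $\tau_\infty(\Delta)=\sem\Delta$ whenever $\Delta$ is $\tau_\infty$-known.

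\subsection{Properties}

A \emph{candidate} is a subset of $\SN$ that is closed under reduction and contains every non-canonical term whose one-step reducts it contains. Candidates contain all variables.

\begin{lemma}\label{lem:cand}
Every $\sem T$ is a candidate, whether or not $T$ is settled.
\end{lemma}
\begin{proof}
It is the set of $t\in\SN$ whose canonical reducts all lie in some fixed set, and every set of this form is a candidate.
\end{proof}

A body $u$ is \emph{reducible} for a premise with context $\Delta$ and sort $V$ if $u[\vec s]\in\sem{V[\vec s]}$ for all $\vec s\in\sem\Delta$. Taking $\vec s$ to be variables shows that $u\in\SN$. An argument that fits is reducible. A list of reducible arguments stays reducible when one of them is reduced, since candidates are closed under reduction and $\sem-$ is invariant under conversion.

\begin{lemma}[Decoding]\label{lem:decode}
If $A\in\sem{\Ty(\bd l)}$ then $\Tm(\bd l,A)$ is settled.
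\end{lemma}
\begin{proof}
If $A$ reduces to a canonical term, this is (R1). Otherwise $\Tm(\bd l,A)$ is flexible, so it has no prefixes and is ready.
\end{proof}

\begin{lemma}[Introduction]\label{lem:intro}
Suppose that $T=T_c[\bd p,\bd u]$ is settled and that the arguments $\bd u$ are reducible. If $T=\Ty(\bd l)$, suppose also that $\Tm(\bd l,c(\bd u))$ is settled. Then $c(\bd u)\in\sem T$.
\end{lemma}
\begin{proof}
We have $c(\bd u)\in\SN$, and every reduct $c(\bd u')$ satisfies the same hypotheses. So it suffices to check (R1) and (R2) for $c(\bd u)$ itself. The first is assumed. For the second, we show by induction on $k$ that argument $k$ fits. The earlier arguments fit, and the resulting prefix does not block $T$. So $\Delta_k$ is known, and the sorts $V_k[\vec s]$ have level at most $\lev(T)$. Under these conditions, fitting is the same as being reducible.
\end{proof}

\begin{lemma}[Inversion and size]\label{lem:size}
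There are ordinals $\size t_T$ for $t\in\sem T$, depending only on the conversion classes of $t$ and $T$, with the following properties.
\begin{enumerate}
\item If $t$ is not convertible to a canonical term, then $\size t_T=0$.
\item If $c(\bd u)\in\sem T$ with $T$ rigid and $c$ transparent, then $T$ has an introduction $(c,\bd p,\bd u)$ whose arguments $\bd u$ are reducible, and $\size{u_k[\vec s]}_{V_k[\vec s]}<\size{c(\bd u)}_T$ for all $k$ and all $\vec s\in\sem{\Delta_k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The introduction in (2) is given by (R2). Call the pairs $(u_k[\vec s],V_k[\vec s])$ the children of $(c(\bd u),T)$, all pairs being taken up to conversion. By Proposition~\ref{prop:basic}, the children do not depend on the choice of $\bd u$ and $\bd p$. Other pairs have no children. Every pair $(t,T)$ with $t\in\sem T$ is accessible for the child relation, by induction on the level and then on Definition~\ref{def:R}: if it has children, they are those given by (R2) for a canonical reduct of $t$. Let $\size t_T$ be its rank.
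\end{proof}

\section{Normalization of certified theories}\label{sec:sn}

We now fix a certificate and consider the model of its layout. We show that a failure at one node leads along an edge to a failure at another, and that this cannot go on forever.

An \emph{instance} of a node $N$ is a list $\bd t$ of ground arguments that are reducible for the declarations of $\Xi_N$, instantiated by $\bd t$. It has a \emph{size} at each position $i:V$, namely $\size{t_i}_{V[\bd t]}$. An instance of a schema $S$ is \emph{good} if $T_S[\bd t]$ is settled. An instance $(\bd p,\bd u)$ of an operation $o$ is \emph{good} if $o(\bd u)\in\sem{T_o[\bd p,\bd u]}$ and, when $o$ is a projection, the size of $o(\bd u)$ is at most that of its principal argument. The other instances are \emph{bad}.

\subsection{Soundness of derivations}

Fix an instance of a node $N$, with sizes $a_i$. A ground judgment $t:T\mk m$ \emph{holds} if $t\in\sem T$, and moreover $\size t_T\le a_i$ when $m$ is ${\le}i$, and $\size t_T<a_i$ when $m$ is ${<}i$. The judgment $T\ok$ holds if $T$ is settled, and $T\preceq_eT'$ holds if $\lev(T)+e\le\lev(T')$.

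Let $\sigma$ assign ground arguments to the metavariables of $H$. A judgment $J$ in a context $\Gamma$ \emph{holds under} $\sigma$ if $J[\sigma][\gamma]$ holds for all $\gamma\in\sem{\Gamma[\sigma]}$. We say that $\sigma$ \emph{satisfies} $H$ if the facts of $H$ hold under $\sigma$ and its equations become conversions. In particular, the fixed instance satisfies $H_N$.

\begin{lemma}\label{lem:situation}
Let $\sigma$ satisfy $H$. Then $t\equiv_Hu$ implies $t[\sigma]\equiv u[\sigma]$, and $H$ is not absurd. If $H'$ results from $H$ by an inversion step, then some extension of $\sigma$ satisfies $H'$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:basic}, the relation $t[\sigma]\equiv u[\sigma]$ has the closure properties that define $\equiv_H$, and it separates different constructors. Now consider an inversion step on $t:T$. Then $T[\sigma]$ is rigid and $t[\sigma]\in\sem{T[\sigma]}$. If $\bd u$ is fresh, then $t[\sigma]$ reduces to a term headed by $c$, and we assign the arguments of that term to $\bd u$. In both cases $c(\bd u)[\sigma]\in\sem{T[\sigma]}$, and this term has the same size as $t[\sigma]$. Lemma~\ref{lem:size}(2) provides the values of $\bd p$ and shows that the new facts and equations hold.
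\end{proof}

An instance with sizes $b_j$ \emph{follows} the fixed instance along an edge if it is an instance of the target, $a_i\ge b_j$ for each arc $i\ge j$, and $a_i>b_j$ for each arc $i>j$. An edge \emph{fails} if some bad instance follows along it.

\begin{lemma}[Soundness]\label{lem:sound}
Let $\sigma$ satisfy $H$. If no edge in a derivation of $\Gamma\vdash_HJ$ fails, then $J$ holds under $\sigma$.
\end{lemma}
\begin{proof}
By induction on the derivation. Fix $\gamma\in\sem{\Gamma[\sigma]}$.
\begin{itemize}
\item Case \textsc{Var}. By the choice of $\gamma$.
\item Case \textsc{Fact}. By the induction hypothesis $\vec s[\sigma][\gamma]\in\sem{\Delta[\sigma]}$, and the fact holds under $\sigma$.
\item Cases \textsc{Conv} and \textsc{Same}. By Lemma~\ref{lem:situation}, since $\sem-$ and sizes are invariant under conversion.
\item Cases \textsc{Call} and \textsc{Schema}. Apply the induction hypothesis to each premise, with $\gamma$ extended by arbitrary reducible terms for the bound variables. This shows that the arguments, under $\sigma$ and $\gamma$, form an instance of the called node. By their marks, this instance follows along the edge. It is therefore good, which is the conclusion. For a projection, goodness includes the bound needed for the mark.
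\item Case \textsc{Decode}. By Lemma~\ref{lem:decode}.
\item Cases \textsc{Level1} and \textsc{Level2}. The first is immediate. In the second, the induction hypothesis gives $t'[\sigma][\gamma]\in\SN$, so~\eqref{eq:depth} applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Following a failure}

The \emph{distance} of an unsettled term is the least number of successor steps from it to a blocked term. The distance of a bad instance $\bd t$ of a schema $S$ is that of $T_S[\bd t]$.

\begin{lemma}\label{lem:step}
Every bad instance is followed by a bad instance along some edge, in such a way that the distance strictly decreases if the edge is positive.
\end{lemma}
\begin{proof}
Fix a bad instance. If a non-positive edge of its node fails we are done, so suppose that none does. By Lemma~\ref{lem:situation}, an assignment satisfying the initial situation of an obligation extends through its inversion steps, and the goals of that obligation have then been derived.
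\begin{itemize}
\item Case of a constructor. By Lemma~\ref{lem:sound} the goals of (O1) hold. The instance is then good by Lemma~\ref{lem:intro}, a contradiction.

\item Case of a destructor $d$, with instance $(\bd p,\bd u)$ and sort $T=T_d[\bd p,\bd u]$. Reducing $\bd u$ gives instances with the same sizes. Since $\bd u$ is strongly normalizing, we may assume that $(\bd p,\bd u')$ is good whenever $\bd u\red\bd u'$.

Call a term \emph{acceptable} if it lies in $\sem T$ and, when $d$ is a projection, its size is at most that of the principal argument. By assumption, the reducts $d(\bd u')$ are acceptable. If $d(\bd u)$ is a redex $d(\bd q[\sigma])$ for a rule $d(\bd q)\longmapsto r$, then $\bd p$ and $\sigma$ satisfy the situation of (O2), so $r[\sigma]$ is acceptable by Lemma~\ref{lem:sound}.

Thus all one-step reducts of $d(\bd u)$ are acceptable, and $d(\bd u)\in\sem T$ by Lemma~\ref{lem:cand}. Its size equals that of any of its reducts, and is $0$ if it has none. So the instance is good, a contradiction.

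\item Case of a schema $S$, with instance $\bd t$. The term $T=T_S[\bd t]$ is unsettled; let $\ell$ be its level. Choose a prefix $(c,\bd p,\bd u,k)$ of $T$ as follows. If $T$ has distance $0$, choose one that blocks $T$. Otherwise choose one that gives a successor $V=V_k[\vec s]$ of smaller distance.

The arguments before $k$ fit, so they are reducible, and $\bd t,\bd p,\bd u$ satisfy the situation of (O3). By Lemma~\ref{lem:sound}, all the goals hold, except possibly $D_{n+1}\ok$. The goals for $j\le n$ show that $\Delta_k$ is $\tau_\infty$-known. The level goal for $j=n+1$ shows that $V_k$ has level at most $\ell$ for all values in $\sem{\Delta_k}$ of its variables. So the prefix does not block $T$, and we are in the second alternative.

Since $V$ has level $\ell$, the goal derived for $j=n+1$ was not $D_{n+1}\preceq_1T_S$. So $D_{n+1}\ok$ was derived. As $V$ is unsettled, Lemma~\ref{lem:sound} shows that this derivation contains a positive edge, that is, it ends with \textsc{Schema}. The premises of this last rule contain no positive edge, so they hold. Under the substitution $\vec s$ they give an instance that follows along the positive edge and whose sort is convertible to $V$. This instance is bad and has smaller distance.\qedhere
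\end{itemize}
\end{proof}

\begin{lemma}\label{lem:ramsey}
There is no infinite sequence of instances, each following the previous one along an edge, in which infinitely many of the edges are non-positive.
\end{lemma}
\begin{proof}
We argue as in~\cite{sct}. Let $I$ be the set of indices at which a non-positive edge is taken. Colour each pair $m<n$ in $I$ by the nodes at $m$ and $n$ and the graph of the path between them. By Ramsey's theorem, all pairs from some infinite set $m_0<m_1<\cdots$ have the same colour. The path from $m_0$ to $m_1$ is then a cycle with a non-positive edge, and its graph $G$ satisfies $G;G=G$. So $G$ has an arc $i>i$. The sizes at position $i$ of the instances at $m_0,m_1,\dots$ form an infinite decreasing sequence of ordinals, which is impossible.
\end{proof}

\begin{theorem}[Generic normalization]\label{thm:sn}
Let $\TT$ have a certificate. Then every instance of every node is good. Moreover, $\Gamma\vdash t:T$ implies $t[\gamma]\in\sem{T[\gamma]}$ for all $\gamma\in\sem\Gamma$. In particular, $\TT$ is strongly normalizing.
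\end{theorem}
\begin{proof}
Starting from a bad instance, Lemma~\ref{lem:step} gives an infinite sequence of bad instances. Positive edges decrease the distance, so infinitely many of the edges are non-positive. This contradicts Lemma~\ref{lem:ramsey}.

A typing derivation gives a derivation of Figure~\ref{fig:rules} in the empty situation, and no edge can fail as there are no bad instances. So the second claim follows from Lemma~\ref{lem:sound}. Finally, the identity substitution lies in $\sem\Gamma$ by Lemma~\ref{lem:cand}, and thus $t\in\sem T\subseteq\SN$.
\end{proof}

\begin{corollary}[Decidability]\label{cor:dec}
In a valid theory with a certificate, conversion of well-typed terms and bidirectional typing are decidable.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sn}, together with confluence and Theorem~\ref{thm:fel}.
\end{proof}

\section{Adding impredicative logic}\label{sec:hol}

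The proofs of an impredicative proposition cannot be explained by a terminating recursion on sorts. In this section we show that they can nevertheless be added to any certified theory. We decorate reducible terms with candidates, show that typed terms act on these decorations, and conclude with Girard's argument~\cite{girard}.

Let $\TT$ have a certificate, and let $\Omega$ be a closed sort of $\TT$, for instance $\Tm(\op{Prop})$. Suppose that $\TT$ has the following opaque constructors, called \emph{connectives}, and that they occur in no left-hand side:
\begin{mathpar}
\inferrule{\mv P:\Omega\\\mv Q:\Omega}{\mv P\supset\mv Q:\Omega}\and
\inferrule{\bd a:\Xi\\x:D\vdash\mv P:\Omega}{\forall(\bd a,x.\mv P\{x\}):\Omega}
\end{mathpar}
There may be several quantifiers, each with its own telescope $\Xi$ and its own sort $D$ over $\Xi$. For example, $D$ may be $\Tm(\mv A)$ for a parameter $\mv A:\Ty$, or it may be $\Ty$ itself.

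The theory $\HOL(\TT)$ adds a sort $\Prf(\mv P)$ for $\mv P:\Omega$ and the following rules. The propositions and the parameters $\bd a$ are erased premises, which we do not display.
\begin{mathpar}
\inferrule{h:\Prf(\mv P)\vdash\mv p:\Prf(\mv Q)}{{\supset_i}(h.\mv p\{h\}):\Prf(\mv P\supset\mv Q)}\and
\inferrule{\mv q:\Prf(\mv P\supset\mv Q)\\\mv r:\Prf(\mv P)}{{\supset_e}(\mv q,\mv r):\Prf(\mv Q)}\and
\inferrule{x:D\vdash\mv p:\Prf(\mv P\{x\})}{\forall_i(x.\mv p\{x\}):\Prf(\forall(\bd a,x.\mv P\{x\}))}\and
\inferrule{\mv q:\Prf(\forall(\bd a,x.\mv P\{x\}))\\\mv t:D}{\forall_e(\mv q,\mv t):\Prf(\mv P\{\mv t\})}\\
{\supset_e}({\supset_i}(h.\mv p\{h\}),\mv r)\longmapsto\mv p\{\mv r\}\and
\forall_e(\forall_i(x.\mv p\{x\}),\mv t)\longmapsto\mv p\{\mv t\}
\end{mathpar}
The notation $\sem-$ continues to refer to the model of $\TT$.

\subsection{Values}

Let the \emph{stage} of $T$ be the pair $(\lev(T),\alpha)$, where $\alpha$ is the least ordinal such that $T$ is $\tau_\alpha$-ready, and $\alpha=\infty$ if $T$ is unsettled. Stages are ordered lexicographically. In Lemma~\ref{lem:size}(2), the sorts met in $\sem{\Delta_k}$ have smaller stage than $T$, and the sorts $V_k[\vec s]$ have stage at most that of $T$. For unsettled $T$ this follows from the definition of fitting. If $T$ is $\tau_\alpha$-ready, its prefixes are $\tau_\alpha$-prefixes by Lemma~\ref{lem:stable}, so $\Delta_k$ is $\tau_\alpha$-known and the successors are $\tau_\alpha$-ready. The next definition is thus a recursion on the stage of $T$ and then on $\size t_T$.

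\begin{definition}
Let $t\in\sem T$. A \emph{value} $v$ over $(t,T)$ consists of the conversion classes of $t$ and $T$ and of the data below. We say that $v$ has sort $T$, and we choose a representative $t_v\in\sem T$ of the class of $t$.
\begin{itemize}
\item If $T$ is rigid and $t\red^*c(\bd u)$ with $c$ transparent, then $v$ is \emph{compound}. Take the introduction given by Lemma~\ref{lem:size}(2). For each $k$ and each list $\vec w$ of values for $\Delta_k$, the value $v$ provides a value $v(k,\vec w)$ over $(u_k[t_{\vec w}],V_k[t_{\vec w}])$.
\item If $T\equiv\Omega$ and $t$ reduces to a term headed by a connective, then $v$ is \emph{propositional}. It provides a candidate $X_v$ of terms of $\HOL(\TT)$.
\item Otherwise $v$ is \emph{atomic}, and provides nothing more.
\end{itemize}
If $v$ is not propositional, $X_v$ denotes the set of all strongly normalizing terms of $\HOL(\TT)$.
\end{definition}

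By the same recursion, the values over each such $(t,T)$ form a nonempty set. Given candidates $X,Y$, and candidates $Y_w$ indexed by the values $w$ of a sort $D$, we define the following candidates of $\HOL(\TT)$:
\begin{align*}
X\supset Y&=\{q\in\SN\mid q\red^*{\supset_i}(h.p)\text{ implies }p[r]\in Y\text{ for all }r\in X\},\\
\forall_wY_w&=\{q\in\SN\mid q\red^*\forall_i(x.p)\text{ implies }p[s]\in Y_w\text{ for all $w$ and all }s\in\sem D\text{ with }s\equiv t_w\}.
\end{align*}

\subsection{Labelled terms}

Terms do not record their erased arguments, so we cannot interpret them by recursion on the syntax. Instead we give each value a name in a larger calculus, and interpret terms of that calculus by computing with them.

\emph{Labelled terms} are generated like the ground terms of $\TT$, with two more forms: $\op{lab}(t,\rho)$, and $c^\circ(\bd u,\rho)$ for each connective $c$. Here $\rho$ is a \emph{path}, which is either a constant $\ulcorner v\urcorner$ for a value $v$, or $\rho\cdot k(\vec a)$ with $\vec a$ a list of labelled terms. The symbol $\op{lab}$ is a destructor and the other new symbols are constructors. To the rewrite rules of $\TT$ we add
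\begin{align*}
\op{lab}(c(\dots,\vec x_k.u_k,\dots),\rho)&\longmapsto c(\dots,\vec x_k.\op{lab}(u_k,\rho\cdot k(\vec x_k)),\dots)&&\text{for $c$ in $\TT$ not a connective,}\\
\op{lab}(c(\bd u),\rho)&\longmapsto c^\circ(\bd u,\rho)&&\text{for $c$ a connective,}\\
\op{lab}(c^\circ(\bd u,\rho'),\rho)&\longmapsto c^\circ(\bd u,\rho)&&\text{for $c$ a connective.}
\end{align*}
The system is still orthogonal, and so it is confluent~\cite{mayr}. The \emph{name} of a value $v$ is $\name v=\op{lab}(t_v,\ulcorner v\urcorner)$. The \emph{erasure} $|t|$ replaces $\op{lab}(t,\rho)$ by $|t|$ and $c^\circ(\bd u,\rho)$ by $c(|\bd u|)$. It commutes with substitution and preserves conversion.

\begin{lemma}[Lifting]\label{lem:lift}
If $|t|$ is convertible to a term headed by a constructor $c$, then $t$ reduces to a term headed by $c$ or by $c^\circ$.
\end{lemma}
\begin{proof}
If $|t|$ is itself headed by $c$, then $t$ consists of a term headed by $c$ or $c^\circ$ under finitely many $\op{lab}$. Pushing these inside gives the result, without changing the erasure. Now let $|t|\red r$. The left-hand side used contains no connective, so pushing labels inside along this left-hand side exposes the corresponding redex in $t$. Hence $t\red^*t'$ with $|t'|=r$. We conclude by induction on a reduction from $|t|$ to a term headed by $c$.
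\end{proof}

We define the \emph{evaluation} relations $t\Downarrow v$ and $\rho\Downarrow v$ inductively. For paths, $\ulcorner v\urcorner\Downarrow v$, and $\rho\cdot k(\vec a)\Downarrow v(k,\vec w)$ whenever $\rho\Downarrow v$, $\vec a\Downarrow\vec w$ and $v(k,\vec w)$ is defined. For terms, $t\Downarrow v$ holds if $|t|\equiv t_v$ and one of the following holds. The values $v_1,v_2,v_w$ have sort $\Omega$.
\begin{enumerate}
\item $v$ is atomic.
\item $v$ is compound, $t\equiv c(\bd u)$, and $u_k[\name{\vec w}]\Downarrow v(k,\vec w)$ for all $k$ and $\vec w$.
\item $v$ is propositional, $t\equiv c^\circ(\bd u,\rho)$ and $\rho\Downarrow v$.
\item $v$ is propositional, $t\equiv P\supset Q$, $P\Downarrow v_1$, $Q\Downarrow v_2$, and $X_v=X_{v_1}\supset X_{v_2}$.
\item $v$ is propositional, $t\equiv\forall(\bd a,x.P)$, $P[\name w]\Downarrow v_w$ for each value $w$ of sort $D[|\bd a|]$, and $X_v=\forall_wX_{v_w}$.
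\end{enumerate}
Evaluation is invariant under conversion. A term has at most one value of each sort, and a path has at most one value. This follows by induction on evaluation: the sort and the erasure determine the kind of the value, and confluence determines the clause and, up to conversion, its premises.

Finally we define $t\Vdash v$ by recursion on $v$. If $v$ is not compound, it means $t\Downarrow v$. If $v$ is compound, it means that $|t|\equiv t_v$, that $t\equiv c(\bd u)$, and that $u_k[\vec a]\Vdash v(k,\vec w)$ whenever $\vec a\Vdash\vec w$. This relation is also invariant under conversion.

\begin{lemma}\label{lem:reflect}
\textup{(1)} If $t\Vdash v$ then $t\Downarrow v$. \textup{(2)} If $\rho\Downarrow v$ and $|t|\equiv t_v$ then $\op{lab}(t,\rho)\Vdash v$. In particular $\name v\Vdash v$.
\end{lemma}
\begin{proof}
By induction on the construction of $v$. The atomic case is trivial. In the propositional case, (1) is trivial and (2) follows from Lemma~\ref{lem:lift} and clause~(3).

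Let $v$ be compound. For (1), the induction hypothesis gives $\name{\vec w}\Vdash\vec w$. Hence $u_k[\name{\vec w}]\Vdash v(k,\vec w)$, and so $u_k[\name{\vec w}]\Downarrow v(k,\vec w)$. For (2), Lemma~\ref{lem:lift} gives $t\equiv c(\bd u)$, so $\op{lab}(t,\rho)$ is convertible to a term headed by $c$ with bodies $\op{lab}(u_k,\rho\cdot k(\vec x_k))$. If $\vec a\Vdash\vec w$, then $\vec a\Downarrow\vec w$ and thus $\rho\cdot k(\vec a)\Downarrow v(k,\vec w)$. The induction hypothesis gives $\op{lab}(u_k[\vec a],\rho\cdot k(\vec a))\Vdash v(k,\vec w)$, as required.
\end{proof}

\subsection{Normalization of proofs}

Let $E(T)$ be the set of triples $(t_0,t,t')$ such that $t_0\in\sem T$, and $t\Vdash v$ and $t'\Vdash v$ for some value $v$ over $(t_0,T)$. This value is unique by Lemma~\ref{lem:reflect}(1). The set $E(T)$ contains $(x,x,x)$ for each variable $x$, and $(t_v,\name v,\name v)$ for each value $v$ of sort $T$. It is closed under conversion in each component, provided the first stays in $\sem T$. We extend $E$ to contexts, always instantiating sorts with the first components.

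\begin{lemma}[Typed terms respect values]\label{lem:ext}
If $\Gamma\vdash t:T$ in $\TT$ and $(\gamma_0,\gamma,\gamma')\in E(\Gamma)$, then $(t[\gamma_0],t[\gamma],t[\gamma'])\in E(T[\gamma_0])$.
\end{lemma}
\begin{proof}
An \emph{$E$-instance} of an operation $o$ is a triple of argument lists such that, for each premise with context $\Delta$ and sort $V$, the three bodies send each $(\vec s_0,\vec s,\vec s\,')\in E(\Delta)$ into $E(V[\vec s_0])$. Its first component is an instance, because every reducible term has a value. Substituting variables shows that the erasures of the other two components are convertible to the first.

Write $\bd u^0,\bd u,\bd u'$ for the explicit arguments, and $T$ for the sort $T_o$ instantiated by the first component. By Theorem~\ref{thm:sn}, $o(\bd u^0)\in\sem T$. Call the $E$-instance \emph{good} if $(o(\bd u^0),o(\bd u),o(\bd u'))\in E(T)$. By induction on typing derivations, it suffices to show that all $E$-instances are good. This is immediate when the values over $(o(\bd u^0),T)$ are atomic. Three cases remain.

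\begin{itemize}
\item Case of a transparent constructor with $T$ rigid. Let $v(k,\vec w)$ be the common value of $u_k[\name{\vec w}]$ and $u'_k[\name{\vec w}]$. If $\vec a\Vdash\vec w$ then $(t_{\vec w},\vec a,\name{\vec w})\in E(\Delta_k)$. So $u_k[\vec a]$ is related by $\Vdash$ to the value of $u'_k[\name{\vec w}]$, which is $v(k,\vec w)$. The argument for $u'_k[\vec a]$ is symmetric. Hence $o(\bd u)\Vdash v$ and $o(\bd u')\Vdash v$.

\item Case of a connective. For $\forall$, the two bodies instantiated by any $\name w$ have a common value $v_w$. By Lemma~\ref{lem:reflect}(1) and clause~(5), both terms evaluate to the value with candidate $\forall_wX_{v_w}$. For $\supset$ we use clause~(4) in the same way.

\item Case of a destructor $d$ such that $d(\bd u^0)$ reduces to a canonical term. Then $\bd u^0\red^*\bd q[\sigma_0]$ for some rule $d(\bd q)\longmapsto r$. Applying Lemma~\ref{lem:lift} along $\bd q$, which contains no connective, gives $\bd u\equiv\bd q[\sigma]$ and $\bd u'\equiv\bd q[\sigma']$. Extend $\sigma_0,\sigma,\sigma'$ by the erased arguments. Then $\sigma_0$ satisfies the situation of (O2), and under $(\sigma_0,\sigma,\sigma')$ each fact $\Delta\vdash t:V$ sends $E(\Delta)$ into $E(V)$.

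Inversion steps preserve this. We extend $\sigma_0$ as in Lemma~\ref{lem:situation}. The value of the inverted fact is compound, so its two labelled terms are convertible to terms headed by $c$. If the arguments of $c$ are fresh metavariables, $\sigma$ and $\sigma'$ assign to them the arguments of these two terms. On the fresh erased metavariables they agree with $\sigma_0$. The new facts then hold by the definition of $\Vdash$.

Now go by induction through the derivation of $r$. Rules \textsc{Var} and \textsc{Fact} give triples in $E$ by assumption. Rules \textsc{Conv} and \textsc{Same} preserve membership in $E$, since sorts are instantiated by first components only. At each \textsc{Call} the premises give an $E$-instance, and by Lemma~\ref{lem:sound} and Theorem~\ref{thm:sn} its first component follows along the edge. If all these $E$-instances are good, then $(r[\sigma_0],r[\sigma],r[\sigma'])\in E(T)$, and the original $E$-instance is good.
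\end{itemize}

So a bad $E$-instance belongs to a destructor, and leads to another bad $E$-instance whose first component follows along a non-positive edge. By Lemma~\ref{lem:ramsey}, there is none.
\end{proof}

\begin{theorem}[Impredicative logic]\label{thm:hol}
The theory $\HOL(\TT)$ is strongly normalizing. Hence, if it is valid, its bidirectional typing is decidable.
\end{theorem}
\begin{proof}
Call a typed term or variable \emph{data} if its sort is not headed by $\Prf$. No rule of $\TT$ mentions $\Prf$, and every new constructor or destructor rule has a sort headed by $\Prf$. So data terms and their erased arguments are built from data variables and operations of $\TT$. The arguments of a well-formed sort are data. By confluence, terms of $\TT$ that are convertible in $\HOL(\TT)$ are convertible in $\TT$. Hence data terms are typed in $\TT$, and are strongly normalizing by Theorem~\ref{thm:sn}.

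For a labelled term $P$, let $X(P)$ be $X_v$ if $P$ has a value $v$ of sort $\Omega$, and the set of strongly normalizing terms otherwise. An \emph{environment} for $\Gamma$ is a substitution $\gamma_0$ together with a labelled substitution $\gamma$ for the data variables, subject to two conditions: $(\gamma_0,\gamma,\gamma)$ lies in $E$ on the data variables, and $\gamma_0(h)\in X(P[\gamma])$ for each $h:\Prf(P)$. We show that
\[
\Gamma\vdash p:\Prf(P)\quad\text{implies}\quad p[\gamma_0]\in X(P[\gamma])
\]
for all environments, by induction on the derivation. Variables and conversion are immediate. In the other cases the erased propositions are typed, so by Lemma~\ref{lem:ext} they have values, and $X$ is computed by clauses (4) and~(5).
\begin{itemize}
\item Case $\forall_i(x.p)$. Let $w$ be a value of the quantified sort, and let $s\equiv t_w$ be reducible at that sort. Extending the environment by $s$ and $\name w$ gives $p[\gamma_0,s]\in X(P[\gamma,\name w])$, and the same holds for every reduct of the body. Taking $s$ to be a variable shows that the body is strongly normalizing. So the term lies in $\forall_wX(P[\gamma,\name w])$.

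\item Case $\forall_e(q,t)$. By Lemma~\ref{lem:ext}, $t[\gamma_0]$ is reducible and $t[\gamma]\Vdash w$ for a value $w$ over it. Apply Lemma~\ref{lem:ext} to $P$, with the triple $(t[\gamma_0],t[\gamma],\name w)$ for $x$. This gives $X(P[\gamma,t[\gamma]])=X(P[\gamma,\name w])$; call this candidate $Y$. We show that $\forall_e(q[\gamma_0],t[\gamma_0])\in Y$ by induction on the reductions of its two arguments. A reduct inside an argument lies in $Y$ by this inner induction. A reduct at the root lies in $Y$ by the hypothesis on $q$ and the definition of $\forall_w$. The term is not canonical, so it lies in $Y$.

\item Cases $\supset_i$ and $\supset_e$. The same two arguments apply, with a proof $r\in X(P[\gamma])$ in place of the data term and the fixed candidate $X(Q[\gamma])$ in place of $Y$.
\end{itemize}
The identity is an environment, so every typed proof is strongly normalizing. The last claim follows from Theorem~\ref{thm:fel}.
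\end{proof}

\section{More normalizing type theories}\label{sec:examples}

We first go through the examples of~\cite[Section~5]{fel}, to which we refer for their rules, and then turn to larger theories. We keep the conventions of Example~\ref{ex:running}. The sorts $\op{Lvl}$ of levels and $\op{Ex}$ of exceptions have $n_s=0$.

A \emph{type former} is a constructor $F$ of sort $\Ty(\bd l)$. Its \emph{standard schema} is $\Tm(\bd l,F(\bd u))$, with the declarations $\Xi_F$. The standard schema of a sort symbol other than $\Tm$ is that symbol applied to its own declared arguments. We always include these schemas, and discharge (O1) by calling them.

\subsection{Inductive types}

For dependent sums, vectors and the identity type, each constructor premise is handled by \textsc{Decode} or by a positive call. The eliminators are handled by one inversion step, which also supplies the equations between indices. For instance, inverting $\op{refl}:\Tm(\op{Eq}(\mv A,\mv a,\mv b))$ gives $\mv a\equiv_H\mv b$, which is what the rule for $\op J$ needs.

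The constructor $\op{sup}(\mv a,\mv f)$ of W-types has a premise of sort $\Tm(\Pi(\mv B\{\mv a\},\_.\op W(\mv A,x.\mv B\{x\})))$. We take this sort as one more schema, with $\mv A,\mv B,\mv a$ declared. The schema for $\op W$ calls it positively. In its own obligation for $\lambda$, the bound variable is handled by \textsc{Decode} and the body by a positive call back to the schema for $\op W$. The eliminator calls itself on $@(\mv f,x')$, which is smaller than $\op{sup}(\mv a,\mv f)$ because $@$ is a projection.

\subsection{Universes}

Consider the Tarski hierarchy $\Un(l)$ with internal levels, the codes $\op u$ and $\pi$, and the lift $\Uparrow$. The former $\Un$, its schema and $\El$ all have the level $l$ as a position, which is erased in the case of $\El$. The edges from $\Un$ to its schema, and those arising from $\pi$, have the arc $l\ge l$. For $\op u$ and $\Uparrow$ the equations give $l\equiv_H\op S(\dots)$. Inverting the fact for $l$ then yields a predecessor marked ${<}l$. So the edges arising from $\Uparrow$ have the arc $l>l$, and by \textsc{Same} so does the edge from $\El$ to $\Un$.

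A cycle through these nodes with a non-positive edge either uses this last edge, and then the level decreases, or consists of loops at $\El$, and then the code decreases. Quantification over levels is treated like $\Pi$.

For Coquand universes, the sorts are $\Ty(l)$ and $\Tm(l,A)$, with level argument $l$. The constructor $\op c(\mv A):\Tm(\op S(l),\Un)$ has the premise $\mv A:\Ty(l)$. Rule \textsc{Level2} gives $\Ty(l)\preceq_0\Tm(\op S(l),\Un)$, and $\Ty(l)\ok$ is a positive call. The rule $\El(\op c(\mv A))\longmapsto\mv A$ needs one inversion and makes no calls.

\subsection{Exceptions, observational equality and higher-order logic}

The constructor $\op{raise}(\mv e):\Tm(\mv A)$ matches every type. Its only explicit premise has lower level, so (O3) is immediate, and (O1) holds by \textsc{Decode}. The rules that propagate and catch exceptions are not recursive. In this theory we do not declare $@$ to be a projection.

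For observational equality, the constructor for equalities between functions binds a variable whose sort is itself an equality type. In the obligation of the schema $\Tm(\op{Eq}(\mv A,\mv a,\mv B,\mv b))$, the equations show that $\mv A$ and $\mv B$ are $\Pi$-types. We invert the facts $\mv A:\Ty$ and $\mv B:\Ty$. The two calls of the schema to itself, on the domains and on the codomains, then have the arc $\mv A>\mv A$.

For $\op{cast}$ we use the universe without $\op u$. Its rule makes recursive calls with the graphs $\{1>2,\ 2>1\}$ and $\{1>1,\ 2>2\}$ on the two codes. Every composite is one of these, and only the second is idempotent. The auxiliary destructors in that rule are given no rewrite rules, so they have no outgoing edges.

Finally, the higher-order logic of~\cite{fel} is $\HOL(\TT)$, where $\TT$ consists of dependent functions, the former $\op{Prop}$ and the connectives. The connectives are opaque, so they create no obligation (O3).

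\subsection{Induction-recursion and induction-induction}

Call a certificate \emph{extensible} if it has a universe $(\Ty,\Tm)$ with the standard schema for $\Ty$, and the sorts of all its schemas and constructors are manifestly rigid. The certificates above are extensible, except the one for exceptions.

Let $\TT$ have an extensible certificate. Let $\Theta$ be any well-formed telescope of $\TT$, and let $\Ty(\bd l)$ be a well-formed sort over $\Theta$. We omit $\bd l$ below. A \emph{block} with parameters $\Theta$ is a well-typed extension of $\TT$ by the following.
\begin{enumerate}
\item Type formers $F_1,\dots,F_m$ of sort $\Ty$, whose telescopes are $\Theta$ followed by indices. We write $F_j(\bd i)$ for $F_j$ at the parameters $\Theta$ and the indices $\bd i$.
\item Constructors with erased arguments $\Theta$ and sorts $\Tm(F_j(\bd i))$. An explicit premise is \emph{recursive} if its sort is $\Tm(F_{j'}(\bd i'))$, for arbitrary $\bd i'$. The other premises, and the variables bound in all explicit premises, must have sorts $\Tm(A)$. Each such $A$ must be typed by $\Ty$ with calls only to operations of $\TT$ and to decoders.
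\item Destructors of two classes, \emph{decoders} and \emph{eliminators}. Each has a distinguished explicit, non-binding argument whose type is headed by some $F_j$.
\item Rewrite rules for these destructors, each matching one new constructor at the distinguished argument. After inverting that argument, the right-hand side must be derivable as in (O2). Every call to a destructor of the same class must have an instance $\mv y\{\vec s\}$ of a recursive premise as its distinguished argument. The rules of decoders may call only operations of $\TT$ and decoders.
\end{enumerate}

Dybjer's indexed inductive-recursive definitions~\cite{dybjer} are blocks, with their recursive functions as decoders. So are inductive-inductive definitions~\cite{ii}, since the indices may mention the new formers and constructors freely. A block may also mix the two. The levels of the parameters are not restricted.

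\begin{proposition}\label{prop:block}
The extension of $\TT$ by a block has an extensible certificate.
\end{proposition}
\begin{proof}
Let the $F_j$ be opaque and the new constructors in (2) transparent. Add the schemas $S_j=\Tm(F_j(\bd i))$, with $\Theta$ declared and the indices $\bd i$ free. Obligations (O1) are discharged by calling these and the schema for $\Ty$. Obligations (O2) are discharged by assumption.

In (O3), an old schema with a new constructor gives an absurd situation, and so does a new schema with an old constructor or with a constructor of another $F_j$. In the remaining case, injectivity identifies the erased arguments of the constructor with the parameters of the schema, so \textsc{Conv} lets us use the latter. All the sorts involved have the same level. A sort $\Tm(A)$ as in (2) is handled by \textsc{Decode}. The sort of a recursive premise is handled by a positive call, which needs no derivation for the free indices.

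Order the nodes into five groups: the old nodes, the decoders, the new schemas, the new formers and constructors, and the eliminators. No edge leads to a later group, so each cycle stays in one group. Cycles of old nodes pass the test by assumption. Edges between decoders, or between eliminators, strictly decrease the distinguished argument. Edges between new schemas are positive, and the fourth group has no internal edges.
\end{proof}

\subsection{Mahlo universes}

Start from Coquand universes with dependent functions at each level. Add a sort $\op{Fam}(l)$ of families of types, with a constructor $\op{fam}(A,x.B)$ for $A:\Ty(l)$ and $x:\Tm(l,A)\vdash B:\Ty(l)$. Add a sort $\op{Op}(l)$ of operators, with a constructor $\op{op}(X.G)$ for $X:\op{Fam}(l)\vdash G:\op{Fam}(l)$. Their destructors compute by
\[
\op{dom}(\op{fam}(A,x.B))\longmapsto A,\qquad
\op{fib}(\op{fam}(A,x.B),y)\longmapsto B[y],\qquad
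\op{ap}(\op{op}(X.G),Y)\longmapsto G[Y].
\]
Take $l$ as level argument, with $n_{\op{Fam}}=3$ and $n_{\op{Op}}=4$. All premises and bound variables of the two constructors then have lower level than their conclusions. We obtain a theory $\TT_0$ with an extensible certificate.

Now take the parameters $l:\op{Lvl}$ and $o:\op{Op}(l)$. Declare a former $\op M(o):\Ty(l)$ and a decoder $\op D(o,a):\Ty(l)$ for $a:\Tm(l,\op M(o))$. Given such an $a$, and $x:\Tm(l,\op D(o,a))\vdash b:\Tm(l,\op M(o))$, put
\[
Z=\op{ap}(o,\op{fam}(\op D(o,a),x.\op D(o,b))).
\]
The type $\op M(o)$ has constructors $\op f(a,x.b)$ and $\op g(a,x.b,y)$, where $y:\Tm(l,\op{dom}(Z))$. The rules are
\[
\op D(o,\op f(a,x.b))\longmapsto\op{dom}(Z),\qquad
\op D(o,\op g(a,x.b,y))\longmapsto\op{fib}(Z,y).
\]
Codes for $\Pi$ and for other earlier formers can be added as in Example~\ref{ex:running}. This is a block. It says that every operator on families of types of level $l$ has a universe of level $l$ closed under it. The types of level $l$ are reflected in the type $\Un:\Ty(\op S(l))$, so each $\Un$ is a Mahlo universe in the sense of Setzer~\cite{setzer}.

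\begin{corollary}\label{cor:mahlo}
Every theory $\TT$ obtained from $\TT_0$ by finitely many blocks is strongly normalizing. Suppose that $\TT$ has a closed type $\op{Prop}$, and extend it by connectives on the elements of $\op{Prop}$, with quantifiers over any sorts of $\TT$. Then the higher-order logic over this extension is strongly normalizing.
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:block} and Theorem~\ref{thm:sn}. Opaque connectives add only obligations (O1), which hold by \textsc{Decode}, and no node calls them. So the extension is certified, and Theorem~\ref{thm:hol} applies.
\end{proof}

\section{Related work}\label{sec:related}

The framework, and the reduction of type-checking to normalization, are due to Felicissimo~\cite{fel}.

The closest termination criteria are those of Wahlstedt~\cite{wahlstedt} and of Blanqui, Genestier and Hermant~\cite{bgh}, who apply the size-change principle to dependent types. The latter also interpret types by a least fixed point on partial maps. In their model the function space is built in, and the other types are interpreted by the set of all strongly normalizing terms. Genestier~\cite{genestier} extends the method to higher-order constructors by means of an order on type symbols. In our model all types, including function types, get their meaning from the constructor rules, and the well-foundedness of this meaning is part of the size-change problem. This is why a type may depend negatively on a smaller instance of itself, as $\Un(l)$ and the observational equality do.

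Figure~\ref{fig:rules} is a computability closure in the sense of Blanqui, Jouannaud and Okada~\cite{bjo}, and our projections are Walther's argument-bounded functions~\cite{walther}. Hyvernat~\cite{hyvernat} uses size-change graphs with several kinds of cycles, for mixed induction and coinduction. Blanqui's Calculus of Algebraic Constructions~\cite{cac,cacind} admits non-strictly positive types and some inductive-recursive types over the Calculus of Constructions. It has no universe hierarchy, but it allows proofs inside data, so it is incomparable with our results. Coquand and Spiwack~\cite{cs} and Dowek~\cite{dowek} give general semantic criteria, which leave a totality proof or a model to be found for each theory.

Our model descends from the inductively defined type systems of Aczel~\cite{aczel} and Allen~\cite{allen}. Its alternation between an inner least fixed point and an outer accumulation of settled sorts resembles the well-founded semantics of logic programs~\cite{wfs}. Generating a sub-universe without first requiring its operator to be total is an idea from the models of Mahlo universes of Setzer~\cite{setzermodel} and of Kahle and Setzer~\cite{ks}. Kov\'acs~\cite{kovacs} proves canonicity for indexed inductive-recursive types, and Kub\'anek~\cite{kubanek} does so for the external Mahlo universe. Those results concern closed terms and typed equality, whereas ours concern all reductions of open terms.

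The theories $\HOL(\TT)$ are logic-enriched type theories in the sense of Gambino and Aczel~\cite{ga}. Pairing a term with an arbitrary semantic decoration goes back to Takahashi~\cite{takahashi} and Prawitz~\cite{prawitz}, and adding set-theoretic objects to a programming language to Howe~\cite{howe}. Lemma~\ref{lem:reflect} follows the pattern of reification and reflection in normalization by evaluation~\cite{bs}.

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that one size-change condition on the typing rules and rewrite rules of a dependent type theory implies strong normalization (Theorem~\ref{thm:sn}), and that normalization persists when impredicative logic is added (Theorem~\ref{thm:hol}). For certified theories, this removes the normalization hypothesis from the decidability of generic bidirectional typing.

The condition is sufficient but not necessary, and three limits remain. First, Theorem~\ref{thm:hol} keeps proofs out of data and allows no further rewrite rules on proofs. To lift these restrictions, the sorts of data would have to depend on values and not only on terms. Second, like the framework itself, we treat only equalities given by rewrite rules, and so not $\eta$-laws. Third, we have not implemented a search for certificates. In our examples the derivations are essentially those that a type-checker builds when it checks the rules, which suggests that most of a certificate can be inferred.

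\begin{thebibliography}{99}
\bibitem{aczel} P.~Aczel. Frege structures and the notions of proposition, truth and set. In \emph{The Kleene Symposium}, North-Holland, 1980.
\bibitem{allen} S.~F. Allen. A non-type-theoretic definition of Martin-L\"of's types. In \emph{LICS}, 1987.
\bibitem{bs} U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{LICS}, 1991.
\bibitem{cacind} F.~Blanqui. Inductive types in the Calculus of Algebraic Constructions. In \emph{TLCA}, 2003. arXiv:cs/0610070.
\bibitem{cac} F.~Blanqui. Definitions by rewriting in the Calculus of Constructions. \emph{Mathematical Structures in Computer Science} 15, 2005.
\bibitem{bgh} F.~Blanqui, G.~Genestier and O.~Hermant. Dependency pairs termination in dependent type theory modulo rewriting. In \emph{FSCD}, 2019. arXiv:1906.11649.
\bibitem{bjo} F.~Blanqui, J.-P. Jouannaud and M.~Okada. Inductive-data-type systems. \emph{Theoretical Computer Science} 272, 2002.
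\bibitem{cs} T.~Coquand and A.~Spiwack. A proof of strong normalisation using domain theory. \emph{Logical Methods in Computer Science} 3(4), 2007.
\bibitem{dowek} G.~Dowek. Models and termination of proof reduction in the $\lambda\Pi$-calculus modulo theory. In \emph{ICALP}, 2017.
\bibitem{dybjer} P.~Dybjer. A general formulation of simultaneous inductive-recursive definitions in type theory. \emph{Journal of Symbolic Logic} 65, 2000.
\bibitem{fel} T.~Felicissimo. Generic bidirectional typing for dependent type theories. Extended version, arXiv:2307.08523. Preliminary version in \emph{ESOP}, 2024.
\bibitem{ga} N.~Gambino and P.~Aczel. The generalised type-theoretic interpretation of constructive set theory. \emph{Journal of Symbolic Logic} 71, 2006.
\bibitem{genestier} G.~Genestier. \emph{Dependently-Typed Termination and Embedding of Extensional Universe-Polymorphic Type Theory using Rewriting}. PhD thesis, Universit\'e Paris-Saclay, 2020.
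\bibitem{girard} J.-Y. Girard. \emph{Interpr\'etation fonctionnelle et \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}. Th\`ese d'\'Etat, Universit\'e Paris VII, 1972.
\bibitem{howe} D.~J. Howe. On computational open-endedness in Martin-L\"of's type theory. In \emph{LICS}, 1991.
\bibitem{hyvernat} P.~Hyvernat. The size-change principle for mixed inductive and coinductive types. arXiv:1901.07820.
\bibitem{ks} R.~Kahle and A.~Setzer. An extended predicative definition of the Mahlo universe. In \emph{Ways of Proof Theory}, Ontos, 2010.
\bibitem{kovacs} A.~Kov\'acs. Canonicity for indexed inductive-recursive types. \emph{Proceedings of the ACM on Programming Languages} 10 (POPL), 2026.
\bibitem{kubanek} O.~Kub\'anek. \emph{Canonicity of the Mahlo Universe}. Master's thesis, Chalmers University of Technology and University of Gothenburg, 2025.
\bibitem{sct} C.~S. Lee, N.~D. Jones and A.~M. Ben-Amram. The size-change principle for program termination. In \emph{POPL}, 2001.
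\bibitem{mayr} R.~Mayr and T.~Nipkow. Higher-order rewrite systems and their confluence. \emph{Theoretical Computer Science} 192, 1998.
\bibitem{ii} F.~Nordvall Forsberg and A.~Setzer. Inductive-inductive definitions. In \emph{CSL}, 2010.
\bibitem{prawitz} D.~Prawitz. Hauptsatz for higher order logic. \emph{Journal of Symbolic Logic} 33, 1968.
\bibitem{setzer} A.~Setzer. Extending Martin-L\"of type theory by one Mahlo-universe. \emph{Archive for Mathematical Logic} 39, 2000.
\bibitem{setzermodel} A.~Setzer. Universes in type theory part I: inaccessibles and Mahlo. In \emph{Logic Colloquium 2004}, Cambridge University Press, 2008.
\bibitem{takahashi} M.~Takahashi. A proof of cut-elimination theorem in simple type-theory. \emph{Journal of the Mathematical Society of Japan} 19, 1967.
\bibitem{wfs} A.~Van Gelder, K.~A. Ross and J.~S. Schlipf. The well-founded semantics for general logic programs. \emph{Journal of the ACM} 38, 1991.
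\bibitem{wahlstedt} D.~Wahlstedt. \emph{Dependent Type Theory with Parameterized First-Order Data Types and Well-Founded Recursion}. PhD thesis, Chalmers University of Technology, 2007.
\bibitem{walther} C.~Walther. Argument-bounded algorithms as a basis for automated termination proofs. In \emph{CADE}, 1988.
\end{thebibliography}

\end{document}
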